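\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gt}{\widetilde G}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Vanishing of tautological classes on Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canning and Larson have studied the tautological ring of the Hurwitz space of degree $k$, genus $g$ covers of $\PP^1$ for $k \le 5$. We prove vanishing and generation theorems for every $k$. The ring vanishes from codimension $\frac23(1 - 1/\lfloor k/2\rfloor)g + 2k - 1$ on, and for $k \ge 6$ it is nonzero in all codimensions up to $2g/11$.

The vanishing comes from a multiplicity estimate for the Faber--Zagier relations. The same estimate gives a vanishing theorem for Severi varieties and for spaces of curves in any projective space.
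\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spaces of maps to projective space}

\subsubsection{Definition}

We work over $\mathbb C$, with rational Chow groups of Deligne--Mumford stacks \cite{Vi, Kr}. Fix $g \ge 2$, $k \ge 2$ and $r \ge 1$. An object of the stack $G = G^r_{k,g}$ over a scheme $S$ consists of
\begin{enumerate}
\item a family $f: C \to S$ of smooth connected projective curves of genus $g$,
\item an \'etale locally trivial $\PP^r$-bundle $\pi: P \to S$,
\item an $S$-morphism $\varphi: C \to P$ which on each geometric fiber has degree $k$ and has image contained in no hyperplane.
\end{enumerate}
This is a Deligne--Mumford stack of finite type. For $r = 1$ it is the Hurwitz space $H_{k,g}$, which is smooth of dimension $2g + 2k - 5$. No condition is imposed on the ramification. For $r \ge 2$ it contains as open substacks the quotients by $\mathrm{PGL}_{r+1}$ of the Severi varieties and of the Hilbert schemes of smooth nondegenerate curves, and it can be singular and reducible.

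\subsubsection{Tautological classes}

We use the letters $f$, $\pi$, $\varphi$ also for the universal object, and put $\omega = c_1(\omega_f)$. The tautological ring $R^*(G)$ is generated by the classes
\begin{equation}
\label{eq:taut}
f_*(\omega^i \cdot \varphi^*\gamma),
\end{equation}
where $\gamma$ is a monomial in the Chern classes of $T_\pi$. We regard them as operators on $A_*(G)$. For $\gamma = 1$ we obtain the classes $\kappa_j = f_*(\omega^{j+1})$. For $r = 1$ the ring $R^*(H_{k,g})$ is the subring of the Chow ring considered in \cite{CL}.

\subsection{Formulation of the results}

The tautological ring of $M_g$ vanishes above codimension $g - 2$ by a theorem of Looijenga \cite{Lo}, and it is generated in codimension at most $g/3$ by a theorem of Ionel \cite{Io}. We prove counterparts of both statements for all Hurwitz spaces. Define
\begin{equation*}
s_k =
\begin{cases}
2/5, & \text{if } k = 6, 7, \\
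4/9, & \text{if } k = 8, 9, \\
\frac 23\left(1 - \frac 1{\lfloor k/2 \rfloor}\right), & \text{otherwise.}
\end{cases}
\end{equation*}
The two special values are smaller than those given by the last formula.

\begin{prop}
\label{prop:main}
For all $g \ge 2$ and $k \ge 2$ we have
\begin{equation*}
R^d(H_{k,g}) = 0 \qquad \text{if } d \ge \lfloor s_k g \rfloor + 2k - 1.
\end{equation*}
If $k \ge 6$ and $11d \le 2g + 5$, then $\kappa_1^d \neq 0$ in $R^d(H_{k,g})$.
\end{prop}

\begin{prop}
\label{prop:gen}
Put $\eta = c_1(\omega_\pi)$. The ring $R^*(H_{k,g})$ is generated by $f_*(\varphi^*\eta^3)$ and the classes $f_*(\omega^i)$ and $f_*(\omega^i \cdot \varphi^*\eta)$ with $1 \le i \le k/2$.
\end{prop}

\begin{prop}
\label{prop:general}
For all $g \ge 2$, $k \ge 2$ and $r \ge 1$ we have
\begin{equation*}
R^d(G^r_{k,g}) = 0 \qquad \text{if } d \ge \lfloor 2g/3 \rfloor + (r+1)k - 2.
\end{equation*}
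\end{prop}

The closest earlier work is that of Canning and Larson \cite{CL}, which rests on the structure theorems for covers of degree at most $5$. They determine the Chow ring of $H_{3,g}$. For $k = 4, 5$ they determine $R^d(H_{k,g})$ for $d$ up to about $g/k$, and these groups are nonzero. Together with Proposition~\ref{prop:main} this shows that the top codimension of $R^*(H_{k,g})$ grows linearly with $g$ exactly when $k \ge 4$. For $k \ge 6$ no such structure theorem is available. The only earlier vanishing result that we know of in that case, apart from dimension bounds, is the pull-back of Looijenga's theorem. It concerns the subring generated by the $\kappa$-classes and starts in codimension $g - 1$.

Our geometric input is Pixton's extension \cite{Pi} of the Faber--Zagier relations \cite{PP}. It was proved in cohomology in \cite{PPZ} and in Chow by Janda \cite{Ja13, Ja17}. Chen and Larson \cite{ChL} have used the first of these relations to study vanishing on strata of differentials, where the tautological ring has a single generator. We have to control many relations in many variables at once.

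\subsection{Plan of paper}

In Section~\ref{sec:nil} we show that the generators \eqref{eq:taut} with $\gamma \neq 1$ become polynomials in nilpotent divisor classes on a cover of $G$. In Section~\ref{sec:degree} we find relations which depend only on $k$, and prove Proposition~\ref{prop:gen}. Section~\ref{sec:fz} contains the multiplicity estimate. The vanishing statements are deduced in Section~\ref{sec:vanishing}, and the non-vanishing is proved in Section~\ref{sec:nonvanishing}.

\section{Nilpotent classes}
\label{sec:nil}

\subsection{Splitting hyperplane sections}

Let $G' \to G$ parametrize ordered tuples of hyperplanes $H_0, \dotsc, H_r$ with empty intersection in the fibers of $\pi$. Over $G'$ we have
\begin{equation*}
c(T_\pi) = \prod_{i=0}^r (1 + H_i), \qquad H_i - H_0 = \pi^* t_i,
\end{equation*}
where $t_i$ is the first Chern class of a line bundle on $G'$.

By nondegeneracy, $D_i = \varphi^{-1}(H_i)$ is a relative effective Cartier divisor of degree $k$. Let $\Gt \to G'$ parametrize decompositions
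\begin{equation*}
D_i = q_{i1} + \dotsb + q_{ik}, \qquad 0 \le i \le r,
\end{equation*}
into sections. It is constructed by repeatedly changing base to a divisor and subtracting the tautological section. Hence it is finite, flat and surjective over $G'$.

The flat pull-back $A_*(G) \to A_*(\Gt)$ is injective. Indeed, the flag bundle of $\pi$ is smooth and projective over $G$, the stack $G'$ is a tower of affine bundles over the flag bundle, and $\Gt \to G'$ is finite flat. Each of these steps is injective on rational Chow groups.

Let $N$ be the vector space of operators on $A_*(\Gt)$ spanned by the first Chern classes
\begin{equation*}
t_i, \qquad q_{ij}^*\omega, \qquad q_{ij}^* D_l.
\end{equation*}
Let $\mathcal A$ be the commutative graded algebra of operators generated by $N$ and the $\kappa_j$.

\begin{lem}
\label{lem:A}
Every class in $R^d(G)$ pulls back to an element of $\mathcal A^d$. In particular $\mathcal A^d = 0$ implies $R^d(G) = 0$.
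\end{lem}
\begin{proof}
If $\gamma$ has positive degree, it is a linear combination of classes $H_l\gamma'$, where $\gamma'$ is a monomial in $H_0, \dotsc, H_r$. The class
\begin{equation*}
f_*(\omega^i \cdot \varphi^*(H_l\gamma')) = \sum_{j=1}^k q_{lj}^*(\omega^i \cdot \varphi^*\gamma')
\end{equation*}
is a polynomial in elements of $N$. The second statement follows from the injectivity of the pull-back.
\end{proof}

\subsection{Stratification}

The next argument is modelled on Looijenga's stratification of a space of maps to $\PP^1$ by the number of points in two fibers \cite{Lo}.

\begin{lem}
\label{lem:nil}
Any product of $(r+1)k - 1$ elements of $N$ is zero.
\end{lem}
\begin{proof}
Let $Z_s \subset \Gt$ be the closed locus where at most $s$ of the points $q_{ij}$ are distinct. Then $Z_{(r+1)k} = \Gt$, and $Z_1$ is empty because the $D_i$ have no common point. It suffices to show that every element of $N$ maps classes supported on $Z_s$ to classes supported on $Z_{s-1}$. By excision, we must show that $N$ annihilates $[W] \in A_*(W)$ for every integral closed substack $W$ of $Z_s \setminus Z_{s-1}$.

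Over $W$ the $q_{ij}$ give exactly $s$ disjoint sections $z_1, \dotsc, z_s$. Write $D_i = \sum_a \mu_{ia} z_a$ and $u_a = z_a^*\omega$. All equations in the rest of the proof are understood after capping with $[W]$. We have $z_a^* D_i = -\mu_{ia} u_a$. Restricting $D_i - D_0 = f^*t_i$ to $z_a$ therefore gives
\begin{equation}
\label{eq:weights}
t_i = -(\mu_{ia} - \mu_{0a}) u_a \qquad \text{for all $i$ and $a$.}
\end{equation}
Multiplying the same equation by $\omega$ and pushing forward gives
\begin{equation*}
(2g - 2) t_i = \sum_{a=1}^s (\mu_{ia} - \mu_{0a}) u_a = -s\, t_i.
\end{equation*}
Thus $t_i = 0$. Each $z_a$ lies on some but not all of the $D_i$, so $\mu_{ia} \neq \mu_{0a}$ for some $i$. By \eqref{eq:weights} we get $u_a = 0$, and hence also $z_a^*D_l = 0$.
\end{proof}

\section{Relations from the degree}
\label{sec:degree}

In this section $r = 1$ and $H = H_{k,g}$. Put
\begin{equation*}
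\rho_i = \varphi_*(\omega^i) \in A^i(P),
\end{equation*}
so that $\rho_0 = k$ and $\pi_*\rho_i = \kappa_{i-1}$ for $i \ge 1$. We use the fact that a set of $k$ sheets does not contain $n$ disjoint pairs if $2n > k$. Similar calculations appear in the study of ramification loci by Kazarian and Lando \cite{KL}.

\subsection{A graph sum}

\begin{lem}
\label{lem:rho}
If $2n > k$, then $\rho_n$ is a polynomial in $\eta, \rho_1, \dotsc, \rho_{n-1}$ with rational coefficients, homogeneous of degree $n$.
\end{lem}
\begin{proof}
The graph of $\varphi$ is a relative divisor of degree $k$ on the family $C \times_H P \to P$. After a finite flat base change it is a sum of sections $q_1 + \dotsb + q_k$, and it is enough to prove the relation there. Set
\begin{equation*}
\psi_a = q_a^*\omega, \qquad \Delta_{ab} = c_1(q_a^*\OO(q_b)).
\end{equation*}
Then
\begin{equation*}
\rho_i = \sum_a \psi_a^i, \qquad \Delta_{ab} = \Delta_{ba}, \qquad \Delta_{aa} = -\psi_a, \qquad \sum_b \Delta_{ab} = -\eta.
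\end{equation*}
The last equation holds because $\sum_b q_b$ is the preimage of the diagonal of $P \times_H P$. Moreover, for every line bundle $L$ on the family,
\begin{equation}
\label{eq:move}
\Delta_{ab} \cdot c_1(q_a^*L) = \Delta_{ab} \cdot c_1(q_b^*L),
\end{equation}
because $\Delta_{ab}$ produces classes supported on the locus where $q_a = q_b$.

For a graph $\Gamma$, possibly with loops and multiple edges, define
\begin{equation*}
S(\Gamma) = \sum_{a: V(\Gamma) \to \{1, \dotsc, k\}} \ \prod_{\text{edges } vw} \Delta_{a(v)a(w)}.
\end{equation*}
This is multiplicative over connected components. Suppose that $\Gamma$ is connected, with $\nu$ vertices and $e$ edges, and choose a spanning tree with root $o$. By \eqref{eq:move} and the symmetry of $\Delta_{ab}$, the factors belonging to the tree allow us to replace each of the other $e - \nu + 1$ factors by $-\psi_{a(o)}$. Summing over the labels of the remaining vertices, starting at the leaves, gives
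\begin{equation}
\label{eq:graph}
S(\Gamma) = (-1)^e \eta^{\nu - 1} \rho_{e - \nu + 1}.
\end{equation}

Now consider the graph on $\{1, \dotsc, 2n\}$ with edges $\{1,2\}, \dotsc, \{2n-1, 2n\}$. For a set partition $\Pi$ of its vertices let $\Gamma_\Pi$ be the quotient graph. There is no injective labeling of $2n$ vertices by $\{1, \dotsc, k\}$. M\"obius inversion in the lattice of set partitions therefore gives
\begin{equation*}
0 = \sum_\Pi S(\Gamma_\Pi) \prod_{b \in \Pi} (-1)^{|b|-1}(|b|-1)!.
\end{equation*}
By \eqref{eq:graph}, the partition with one block contributes $\pm(2n-1)!\,\rho_n$. Every other term is a polynomial in $\eta, \rho_0, \dotsc, \rho_{n-1}$.
\end{proof}

\subsection{Consequences}

Over $G'$ the divisors $H_0$ and $H_1 = H_0 + t_1$ are disjoint sections of $\pi$. Hence
\begin{equation}
\label{eq:P1}
H_0^2 = -t_1H_0, \qquad \eta = -2H_0 - t_1, \qquad \eta^2 = t_1^2.
\end{equation}

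\begin{proof}[Proof of Proposition~\ref{prop:gen}]
The ring $A^*(P)$ is free over $A^*(H)$ with basis $1, \eta$. By \eqref{eq:P1} the class $c = \eta^2$ lies in $A^2(H)$, and $f_*(\varphi^*\eta^3) = -2kc$. We also have
\begin{equation*}
\rho_i = -\tfrac12 f_*(\omega^i \cdot \varphi^*\eta) - \tfrac12 f_*(\omega^i)\, \eta.
\end{equation*}
Let $R'$ be the ring generated by the classes in the statement. Then $R' \oplus R'\eta$ is a subring of $A^*(P)$ containing $\rho_i$ for $i \le k/2$. By Lemma~\ref{lem:rho} it contains every $\rho_i$. So each generator $\pi_*(\rho_i\eta^j)$ of $R^*(H)$ lies in $R'$.
\end{proof}

\begin{lem}
\label{lem:kappa}
If $r = 1$ and $j \ge \lfloor k/2 \rfloor$, then $\kappa_j \in N\mathcal A$.
\end{lem}
\begin{proof}
For $i \ge 1$ we can write $\rho_i = \alpha_i + \kappa_{i-1}H_0$ over $G'$, where $\alpha_i$ is the restriction of $\rho_i$ to $H_1$. On $\Gt$ we have $\alpha_i = \sum_l (q_{1l}^*\omega)^i \in N\mathcal A$. So modulo $N$, each of $\eta, \rho_1, \rho_2, \dotsc$ is a multiple of $H_0$, and $H_0^2 \equiv 0$ by \eqref{eq:P1}.

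Apply Lemma~\ref{lem:rho} with $n = j + 1 \ge 2$. Every monomial of degree $n$ in $\eta, \rho_1, \dotsc, \rho_{n-1}$ has at least two factors, so it vanishes modulo $N$. Taking the coefficient of $H_0$ in $\rho_n$ proves the claim.
\end{proof}

\section{The Faber--Zagier relations modulo $\psi$}
\label{sec:fz}

\subsection{Statement of the relations}

Let
\begin{equation*}
A = \sum_{i \ge 0} \frac{(6i)!}{(3i)!(2i)!}\left(\frac z{72}\right)^i, \qquad
B = \sum_{i \ge 0} \frac{(6i)!}{(3i)!(2i)!}\frac{6i+1}{6i-1}\left(\frac z{72}\right)^i,
\end{equation*}
and put $e_{2i} = z^iA$, $e_{2i+1} = z^iB$. Let $p_1, p_2, \dotsc$ be variables, where $p_n$ has \emph{weight}
\begin{equation*}
w_n = \lfloor 3n/2 \rfloor.
\end{equation*}
We write $|\sigma|$ for the weight of a monomial $p^\sigma$. The \emph{order} $\ord$ of a power series in the $p_n$ is the least weight of a monomial occurring in it, and its \emph{initial form} is the part of that weight. Define $x_j(p)$ by
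\begin{equation*}
\Psi = A + \sum_{n \ge 1} p_n e_n, \qquad \log \Psi = \sum_{j \ge 0} x_j(p) z^j.
\end{equation*}

On $M_{g,1}$ let $\psi$ be the cotangent line class, and let $\tilde\kappa_j = \kappa_j + \psi^j$, so that $\tilde\kappa_0 = 2g - 1$. Pixton's relations \cite{Pi} hold in Chow by \cite{Ja13, Ja17}. We need only the following part of their restriction to $M_{g,1}$. For $\epsilon \in \{0, 1\}$,
\begin{equation}
\label{eq:pixton}
\Big[e_\epsilon(\psi z) \exp\Big(-\sum_{j \ge 0} x_j(p) \tilde\kappa_j z^j\Big)\Big]_{z^dp^\sigma} = 0 \quad \text{in } A^d(M_{g,1})
\end{equation}
whenever $3d - g - 1 - |\sigma| - \epsilon$ is even and nonnegative.

Let $I_g \subset \QQ[\kappa_1, \kappa_2, \dotsc]$ be the ideal generated by the coefficients
\begin{equation*}
\Big[\exp\Big(-\sum_{j \ge 1} x_j(p) \kappa_j z^j\Big)\Big]_{z^dp^\sigma} \qquad \text{with } |\sigma| < 3d - g.
\end{equation*}
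There is no parity condition here.

\begin{lem}
\label{lem:I}
The image of $I_g$ in $A^*(M_{g,1})$ is contained in $\psi \cdot \QQ[\psi, \kappa_1, \kappa_2, \dotsc]$.
\end{lem}
\begin{proof}
If $|\sigma| < 3d - g$, then \eqref{eq:pixton} holds for one of the two values of $\epsilon$. Modulo $\psi$ we have $e_\epsilon(\psi z) \equiv \pm 1$ and $\tilde\kappa_j \equiv \kappa_j$ for $j \ge 1$. The term $j = 0$ contributes the invertible factor $(1 - p_1)^{1 - 2g}$. Removing it does not change the span of the coefficients of weight less than $3d - g$.
\end{proof}

For $0 \le m \le \infty$ let $Q_{g,m}$ be the quotient of $\QQ[\kappa_1, \kappa_2, \dotsc]$ by $I_g$ and all $\kappa_j$ with $j > m$. The rest of this section is devoted to the following statement.

\begin{prop}
\label{prop:Q}
Let $m \ge 1$ and $d \ge 1$, and suppose that $Q_{g,m}^d \neq 0$. Then
\begin{equation*}
3(d + 1) \le 2g \qquad \text{and} \qquad 3\left(d + \frac dm\right) \le 2g.
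\end{equation*}
If $m = 2$, then $5d \le 2g$. If $m = 3$, then $9d \le 4g$.
\end{prop}

\subsection{Duality}

Let $\lambda$ be a nonzero linear form on $Q^d_{g,m}$. For indeterminates $x_j$ of degree $j$ put
\begin{equation*}
F = \lambda\Big(\Big[\exp\Big(-\sum_{j \ge 1} x_j\kappa_jz^j\Big)\Big]_{z^d}\Big).
\end{equation*}
The coefficients of $F$ are nonzero multiples of the values of $\lambda$ on monomials. So $F$ is a nonzero homogeneous polynomial of degree $d$, and it involves only the $x_j$ with $j \le m$. We write $\ord F$ for the order of $F(x_1(p), x_2(p), \dotsc)$. Since $\lambda$ vanishes on $I_g$,
\begin{equation}
\label{eq:order}
\ord F \ge 3d - g.
\end{equation}
We will bound $\ord F$ from above.

\subsection{A change of variables}

The following identities underlie the classical continued fraction for the hypergeometric series ${}_2F_0$; see \cite{Wa}. Put
\begin{equation*}
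\Phi(a, b) = \sum_{i \ge 0} \frac{(a)_i(b)_i}{i!}(6z)^i, \qquad (a)_i = a(a+1)\dotsm(a+i-1).
\end{equation*}
Comparing coefficients gives
\begin{gather*}
A = \Phi(\tfrac16, \tfrac56), \qquad A + B = 2z\,\Phi(\tfrac76, \tfrac56), \qquad zA' = \tfrac56 z\,\Phi(\tfrac76, \tfrac{11}6), \\
\Phi(a+1, b) - \Phi(a, b) = 6bz\,\Phi(a+1, b+1).
\end{gather*}
Define $\Phi_{2i} = \Phi(\frac16 + i, \frac56 + i)$, $\Phi_{2i+1} = \Phi(\frac76 + i, \frac56 + i)$ and $E_n = z^n\Phi_n$. Since $\Phi(a,b)$ is symmetric in $a$ and $b$, the last identity gives
\begin{equation}
\label{eq:cf}
\Phi_{n+1} = \Phi_n + c_nz\,\Phi_{n+2}, \qquad c_{2i} = 6i + 5, \quad c_{2i+1} = 6i + 7.
\end{equation}

\begin{lem}
\label{lem:y}
There are power series $y_j$ in the $p_n$, each with initial form a nonzero multiple of $p_j$, such that
\begin{equation*}
\Psi = (1 - p_1)\Big(A + \sum_{j \ge 1} y_jE_j\Big).
\end{equation*}
Moreover, $zA' = \sum_{j \ge 1} \xi_jE_j$ with all $\xi_j \neq 0$.
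\end{lem}
\begin{proof}
Let $V_n$ be the span of $e_0, \dotsc, e_n$, so that $zV_n \subset V_{n+2}$. We have $E_0 = A$ and $2E_1 = A + B$, and \eqref{eq:cf} gives $c_nE_{n+2} = E_{n+1} - zE_n$. By induction $E_n \in V_n$. As $E_n = z^n + O(z^{n+1})$, the series $E_0, \dotsc, E_n$ form a basis of $V_n$. Thus $e_n = \sum_{j \le n} b_{nj}E_j$ with $b_{nn} \neq 0$. The coefficient of $E_0$ in $\Psi$ is its constant term $1 - p_1$. We can therefore take
\begin{equation*}
y_j = \frac 1{1 - p_1}\sum_{n \ge j} b_{nj}p_n.
\end{equation*}

By \eqref{eq:cf} we also have $z^n\Phi_{n+1} = E_n + c_nz^{n+1}\Phi_{n+2}$. Applying this repeatedly to $zA' = \frac56 z\Phi_2$ gives $\xi_j = \frac56 c_1 \dotsm c_{j-1}$.
\end{proof}

We now use the $y_j$, of weight $w_j$, as coordinates in place of the $p_j$. This does not change orders. For $j \ge 1$,
\begin{equation*}
x_j = \Big[\log\Big(A + \sum_{i \ge 1} y_iE_i\Big)\Big]_{z^j} = y_j + (\text{a polynomial in } y_1, \dotsc, y_{j-1}).
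\end{equation*}
In particular $x_1 = \frac56 + y_1$ is invertible, and we can set $X_j = x_j/x_1^j$.

The vector $\xi = (\xi_1, \xi_2, \dotsc)$ is tangent at $y = 0$ to the family $A(\tau z)$ at $\tau = 1$. Along this family $x_j$ is multiplied by $\tau^j$. Hence
\begin{equation}
\label{eq:euler}
dX_j(\xi) = 0 \qquad \text{at } y = 0.
\end{equation}

\subsection{The multiplicity estimate}

\begin{lem}
\label{lem:Y}
For $j \ge 1$ there are series
\begin{equation*}
Y_j = X_{j+1} - P_j(Y_1, \dotsc, Y_{j-1})
\end{equation*}
with the following properties.
\begin{enumerate}
\item $P_j$ is a polynomial, and all its monomials have weight less than $w_j$ when $Y_i$ is given weight $w_i$.
\item $\ord Y_j = w_j$, and the initial form of $Y_j$ is a nonzero multiple of $y_j$ plus a polynomial in $y_1, \dotsc, y_{j-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $Y_1, \dotsc, Y_{j-1}$ have been constructed. Their initial forms generate $\QQ[y_1, \dotsc, y_{j-1}]$, which contains all monomials of weight less than $w_j$. By cancelling initial forms one after the other, we find $P_j$ as in (1) with $\ord Y_j \ge w_j$.

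It remains to see that $y_j$ occurs in the linear part of $Y_j$. This linear part involves only $y_1, \dotsc, y_{j+1}$. The variables $y_i$ with $i < j$ do not occur in it, because $\ord Y_j \ge w_j$. The coefficient of $y_{j+1}$ is $(6/5)^{j+1}$. Since $Y_j$ is a polynomial in the $X_i$, its linear part vanishes on $\xi$ by \eqref{eq:euler}. As $\xi_{j+1} \neq 0$, the coefficient of $y_j$ cannot be zero.
\end{proof}

\begin{lem}
\label{lem:mult}
Let $F$ be a nonzero homogeneous polynomial of degree $d$ in the $x_j$, and suppose that each monomial of $F$ has at least $\ell$ factors. Then
\begin{equation*}
\ord F \le \tfrac32(d - \ell).
\end{equation*}
\end{lem}
\begin{proof}
The quotient $F/x_1^d$ has the same order as $F$ and is a nonzero polynomial in $X_2, X_3, \dotsc$. The substitution $X_j = Y_{j-1} + P_{j-1}$ is triangular, so it turns $F/x_1^d$ into a nonzero polynomial in the $Y_i$. In this substitution $X_j$ is replaced by terms of weight at most $w_{j-1} \le \frac32(j-1)$. Hence a monomial $x_{j_1} \dotsm x_{j_n}$ of $F$ gives terms of weight at most
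\begin{equation*}
\tfrac32\sum_{i=1}^n (j_i - 1) = \tfrac32(d - n) \le \tfrac32(d - \ell).
\end{equation*}
By Lemma~\ref{lem:Y} the initial forms of the $Y_i$ are algebraically independent. So the order of a nonzero polynomial in the $Y_i$ is the least weight of its monomials.
\end{proof}

For the polynomial $F$ of \eqref{eq:order} we may take $\ell = 1$ or $\ell = d/m$. The inequality $3d - g \le \frac32(d - \ell)$ then gives the first two statements of Proposition~\ref{prop:Q}.

\subsection{Two and three variables}

Put $a = 2p_1/(1 - p_1)$ and $b = p_2/(1 - p_1)$. These have orders $1$ and $3$. Modulo terms of weight at least $4$ we have
\begin{equation*}
\frac{\Psi}{1 - p_1} \equiv A\Big(1 + a\,\frac{A + B}{2A} + bz\Big).
\end{equation*}
From the expansions
\begin{equation*}
\log A = \tfrac56 z + 5z^2 + \tfrac{1105}{18}z^3 + \dotsb, \qquad \frac{A + B}{2A} = z + 5z^2 + 60z^3 + \dotsb
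\end{equation*}
we obtain
\begin{equation*}
x_1 \equiv \tfrac56 + a + b, \qquad x_2 \equiv 5 + 5a - \tfrac12a^2, \qquad x_3 \equiv \tfrac{1105}{18} + 60a - 5a^2 + \tfrac13a^3.
\end{equation*}
Define homogeneous polynomials of degrees $2$ and $4$ by
\begin{align*}
U &= 36x_1^2 - 5x_2, \\
V &= 2100\,x_1x_3 - 222768\,x_1^4 + 11592\,x_1^2U - 143\,U^2.
\end{align*}
Substitution gives
\begin{equation*}
U \equiv 35a + \tfrac{77}2a^2 + 60b, \qquad V \equiv \tfrac{35035}3a^3 + 96250\,b.
\end{equation*}
So $U$ and $V$ have orders $1$ and $3$, and their initial forms are algebraically independent.

If $m = 2$, then $F$ is a linear combination of the $x_1^{d-2i}U^i$ with $i \le d/2$. Therefore $\ord F \le d/2$, and \eqref{eq:order} gives $5d \le 2g$.

If $m = 3$, write $F = V^nF_0$, where $F_0$ has degree $e = d - 4n$ and is not divisible by $V$. In the ring $\QQ[x_1^{\pm1}, x_2, x_3] = \QQ[x_1^{\pm1}, U, V]$ expand
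\begin{equation*}
F_0 = \sum_{i, j} \beta_{ij}\, x_1^{e - 2i - 4j}U^iV^j.
\end{equation*}
Then $\ord F_0$ is the least value of $i + 3j$ with $\beta_{ij} \neq 0$. Since $x_1$ does not divide $V$, the polynomial $F_0$ is not divisible by $V$ in this ring either. So some $\beta_{i0}$ is nonzero. Modulo $V$, the variables $x_2$ and $x_3$ have degrees $1$ and $2$ in $U$, so $F_0$ has degree at most $2e/3$ in $U$. It follows that
\begin{equation*}
\ord F \le 3n + \tfrac23(d - 4n) \le \tfrac34d.
\end{equation*}
By \eqref{eq:order} we get $9d \le 4g$. This completes the proof of Proposition~\ref{prop:Q}.

\section{Vanishing}
\label{sec:vanishing}

The section $q_{01}$ defines a morphism $\Gt \to M_{g,1}$. As $M_{g,1}$ is smooth, relations in its Chow ring pull back to identities of operators on $A_*(\Gt)$. The class $\psi$ pulls back to $q_{01}^*\omega \in N$. By Lemma~\ref{lem:I}, the algebra $\mathcal A/N\mathcal A$ is therefore a quotient of $Q_{g,\infty}$. If $r = 1$, then by Lemma~\ref{lem:kappa} it is a quotient of $Q_{g,m}$ with
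\begin{equation*}
m = \lfloor k/2 \rfloor - 1.
\end{equation*}

By Proposition~\ref{prop:Q}, the algebra $\mathcal A/N\mathcal A$ vanishes in all degrees greater than $d_0 = \lfloor 2g/3 \rfloor - 1$. For $r = 1$ the same holds with $d_0 = \lfloor s_kg \rfloor$. Here we use that
\begin{equation*}
\frac{2m}{3(m+1)} = \frac23\Big(1 - \frac1{\lfloor k/2 \rfloor}\Big),
\end{equation*}
and that $Q_{g,0}$ vanishes in positive degrees.

In either case $\mathcal A^d = N\mathcal A^{d-1}$ for all $d > d_0$, and so
\begin{equation*}
\mathcal A^d = N^{d - d_0}\mathcal A^{d_0}.
\end{equation*}
By Lemma~\ref{lem:nil} this is zero once $d \ge d_0 + (r+1)k - 1$. Lemma~\ref{lem:A} now gives Proposition~\ref{prop:general} and the first part of Proposition~\ref{prop:main}.

\section{Non-vanishing}
\label{sec:nonvanishing}

Let $k \ge 6$ and $d \ge 1$ with $11d \le 2g + 5$. We show that $\kappa_1^d$ is nonzero in $H^{2d}(H_{k,g}, \QQ)$, and hence in Chow. We adapt to covers the gluing construction which Miller \cite{Mi} and Morita \cite{Mo} used for surface bundles.

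\subsection{A family in genus three}

Let $T$ parametrize tuples $(C, q, v, \phi)$. Here $C$ is a smooth curve of genus $3$, $v$ is a nonzero tangent vector at $q \in C$, and $\phi \in H^0(C, \OO(6q))$ has a pole of order $6$ with leading coefficient $1$ with respect to $v$. As $H^1(C, \OO(5q)) = 0$, the space $T$ is an affine bundle over the $\mathbb C^*$-bundle of nonzero tangent vectors on $M_{3,1}$.

The classes $\kappa_1$ and $\psi$ are linearly independent in $H^2(M_{3,1}, \QQ)$ by \cite{AC}. The Gysin sequence then shows that $\kappa_1 \neq 0$ in $H^2(T, \QQ)$. Choose a relatively compact open subset $T_0 \subset T$ on which $\kappa_1$ is still nonzero. If $R$ is large, then for every point of $T_0$ the set $\{|\phi| \ge R^6\}$ is a disc around $q$ with coordinate $\phi^{-1/6}$. The choice of sixth root is fixed by $v$.

\subsection{Gluing}

There is a connected cover $\beta: S \to \PP^1$ of degree $k$ and genus $g - 3d$ which has $d$ ramification points of index $6$ over distinct points of $\mathbb C$, and otherwise only simple branching. To see this, note that the Riemann--Hurwitz formula asks for
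\begin{equation*}
n = 2g + 2k - 2 - 11d
\end{equation*}
simple branch points, and that $n \ge 2(k - 6) + 5$ and $n \equiv d \pmod 2$. Take as monodromies $d$ cycles which alternate between $(1\,2\,\dotsb\,6)$ and its inverse. If $d$ is odd, cancel the last cycle by five transpositions. Then add each of the transpositions $(6\,i)$ with $7 \le i \le k$ twice, and fill up with pairs of equal transpositions. The product of these permutations is trivial, and they generate a transitive group.

Around the $d$ special points of $S$ choose disjoint discs $\{|w| \le \delta\}$ on which $\beta = \beta_i + w^6$ for constants $\beta_i$. Given $d$ points $(C_i, q_i, v_i, \phi_i)$ of $T_0$, replace the $i$-th disc by $\{|\phi_i| \le R^6\} \subset C_i$. We glue by $w = (\delta/R)\phi_i^{1/6}$ and extend $\beta$ by $\beta_i + (\delta/R)^6\phi_i$. The result is a cover of degree $k$ and genus $g$. This defines a holomorphic map
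\begin{equation*}
T_0^d \to H_{k,g}.
\end{equation*}

The vertical tangent bundle is trivialized along the gluing circles by the coordinates $w$. Its Euler class is therefore a sum of classes with disjoint supports, one for each inserted piece and one pulled back from the fixed part of $S$. Squaring and integrating along the fiber shows that $\kappa_1$ pulls back to $\sum_i \mathrm{pr}_i^*\kappa_1$. The $d$-th power of this class has the nonzero K\"unneth component $d!\,\kappa_1^{\otimes d}$. This finishes the proof of Proposition~\ref{prop:main}.

\subsection{Final remarks}

We have not determined the exact top codimension of $R^*(H_{k,g})$. For fixed $k \ge 6$, Proposition~\ref{prop:main} places it between $2g/11$ and $s_kg$, up to a bounded error.

For $m = 1, 2, 3$ our bounds on $\ord F$ are attained by the powers of $x_1$, $U$ and $V$, so these multiplicity estimates cannot be improved. We do not know whether the corresponding linear forms come from homology classes of the Hurwitz space, that is, whether the constants $s_6 = s_7 = 2/5$ and $s_8 = s_9 = 4/9$ are optimal.

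\end{document}
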